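\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ri}{\rho_\infty}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sm}{\mathsf m}
\newcommand{\cI}{\mathcal I}

\title{On local well-posedness of the three-dimensional barotropic compressible Navier--Stokes equations with vacuum and bounded density}
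\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional barotropic compressible Navier--Stokes equations with vacuum, for any locally Lipschitz pressure law and for large initial velocities of the critical regularity $B^{1/2}_{2,1}$. In the whole space we prove local existence, uniqueness and continuous dependence for bounded densities with no regularity. In a bounded domain with the no-slip condition the same is true if the mean oscillation of the density satisfies a Dini condition at the boundary points. We then show that this condition cannot be dropped. In every smooth bounded domain, for every pressure with positive derivative and every non-Dini modulus of continuity, there is a positive initial density with that modulus whose upper bound is lost instantly. In particular, the usual hypothesis $\rho_0\in W^{1,q}$, $q>3$, cannot be replaced there by $\rho_0\in W^{1,3}\cap C(\overline\Om)$.
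\end{abstract}

\section{Introduction and main results}

The density $\rho\ge0$ and the velocity $u$ of a viscous barotropic fluid with pressure $P=P(\rho)$ obey
\begin{equation}\label{ns}
\begin{cases}\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P=\mu\Delta u+(\mu+\lambda)\na\dv u,\end{cases}
\end{equation}
where the viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$. The fluid occupies $\Om$, which is $\R^3$ or a smooth bounded domain in $\R^3$. We prescribe
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=m_0,
\end{equation}
and
\begin{equation}\label{bc}
u|_{\pa\Om}=0\ \text{ if $\Om$ is bounded},\qquad (\rho,u)\to(\ri,0)\ \text{ at infinity if }\Om=\R^3 .
\end{equation}
Here $\ri\ge0$ is a constant, and we put $\ri=0$ for bounded $\Om$.

The local theory for smooth positive densities goes back to Nash \cite{Na}, and global weak solutions are due to Lions \cite{Li} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Strong solutions with vacuum were constructed in \cite{SS,CK,CCK} under a compatibility condition on the data. Huang \cite[Theorem 1.1]{Hu} and, independently, Gong--Li--Liu--Zhang \cite{GLLZ} removed that condition. Huang's theorem gives a unique local strong solution, in both kinds of domain, when $P\in C^1$, $m_0=\rho_0u_0$ and
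\begin{equation}\label{old}
\rho_0\ge0,\quad \rho_0-\ri\in H^1\cap W^{1,q}\ \ (3<q<6),\quad u_0\in D^1_0,
\end{equation}
with $\rho_0\in L^{3/2}$ in addition if the far field is vacuum.

Solutions whose density is only bounded were introduced by Hoff \cite{Ho1,Ho2} and Desjardins \cite{De}. Their uniqueness was proved for linear pressure laws \cite{Ho3,DM} and for densities with striated regularity \cite{DFP}. Recently Pescatore--Violini \cite{PV} treated all $C^1$ pressures on $\mathbb T^2$. Hong--Peng--Zhu \cite{HPZ} treated $P=A\rho^\gamma$ on $\R^3$ and $\mathbb T^3$ with $u_0\in\dot H^\beta$, $\beta>1/2$, globally for small energy and, if $\ri>0$, locally for large energy. The critical space $B^{1/2}_{2,1}$ for the velocity was reached in the presence of vacuum by Do--Khai \cite{DK}. They consider the heat-conducting system in $\R^3$ with $\ri>0$ and a continuous density with $\na\rho_0\in L^2\cap L^3$, which is either in $B^{3/2}_{2,1}$ up to a constant or Dini continuous.

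Less is known at a no-slip wall. Perepelitsa \cite{Pe} constructed solutions of Hoff's type in a half-space, near a non-vacuum equilibrium, under a H\"older condition on the density at the boundary. Huang--Xin--Yan \cite{HXY} work with $L^p$ bounds on the density, $p<\infty$. In the unit disk, Wang \cite{Wa} proved an ill-posedness result which excludes time-integrated Lipschitz bounds on the velocity for certain densities that are singular at a boundary point.

This leads to the question whether the problem is well posed for every bounded density and every velocity of critical regularity. We show that the answer is yes in $\R^3$ and no in bounded domains, and we find the modulus of continuity that the wall requires.

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$. The space $D_0^1$ is $H^1_0(\Om)$ for bounded $\Om$, and $\{g\in L^6:\na g\in L^2\}$ for $\Om=\R^3$. With $\Om_s(b)=\Om\cap B_s(b)$, let
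\[
\osc(g;b,s)=s^{-3/2}\inf_{c}\|g-c\|_{L^2(\Om_s(b))},\qquad
[g]_r=\sup_{b\in\pa\Om}\int_r^\infty\osc(g;b,s)\frac{ds}{s},\qquad [g]=[g]_0,
\]
where $c$ runs over constants. Only balls centered on the boundary enter $[g]$, and \emph{we set $[g]=0$ if $\Om=\R^3$}. The initial velocity is measured by
\begin{equation}\label{KN}
K(t)=\sqrt t+\inf_{\phi\in D^1_0}\Big(\|\sqrt{\rho_0}\,(u_0-\phi)\|_2+\sqrt t\,\|\na\phi\|_2\Big),\qquad N(t)=\int_0^t s^{-5/4}K(s)\,ds .
\end{equation}

\begin{definition}\label{def}
A \emph{solution} of \eqref{ns}--\eqref{bc} on $[0,T]$ is a pair with $\rho\ge0$, $\rho-\ri\in L^\infty(0,T;L^2\cap L^\infty)$ and $u\in L^2(0,T;D^1_0)$, which satisfies \eqref{ns}--\eqref{ic} in the sense of distributions, and for which $f:=(\rho u)_t+\dv(\rho u\otimes u)$ is, on $\Om\times(0,T)$, a function of the form $\sqrt\rho\,h$ with
\[
\int_0^T\big(\|h\|_2+a+ta^2\big)\,dt<\infty,\qquad a(t):=\|f(t)\|_2^{1/2}\|f(t)\|_6^{1/2}.
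\]
\end{definition}

Our first result gives existence and uniqueness.

\begin{theorem}\label{t1}
Let $P$ be locally Lipschitz on $[0,\infty)$ and let $M\ge1$. There are $\ve_0\in(0,1]$ and $C$, depending only on $\mu,\lambda,P,\Om,M$, with the following property. Suppose that
\begin{equation}\label{data}
\rho_0\ge0,\qquad \|\rho_0\|_\infty+\|\rho_0-\ri\|_2+[\rho_0]\le M,\qquad m_0=\rho_0u_0,\qquad N(1)<\infty,
\end{equation}
and take any $T_0>0$ with $N(T_0)\le\ve_0$. Then \eqref{ns}--\eqref{bc} has exactly one solution on $[0,T_0]$. It satisfies $\|\rho(t)\|_\infty+\|\rho(t)-\ri\|_2+[\rho(t)]\le C$. Moreover $\dot u:=u_t+u\cdot\na u\in L^2_{\rm loc}((0,T_0];D^1_0)$, and for almost every $t$
\begin{equation}\label{est}
f=\rho\dot u,\qquad t\|\na u(t)\|_2^2+t^2\|\sqrt\rho\,\dot u(t)\|_2^2+\int_0^ts^2\|\na\dot u\|_2^2\,ds\le CK(t)^2 .
\end{equation}
\end{theorem}

Continuous dependence also holds without a compatibility condition.

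\begin{corollary}\label{c1}
Let $(\rho_0^n,u_0^n)$ and $(\rho_0,u_0)$ satisfy the hypotheses of Theorem \ref{t1} with the same $M$, $\ri$ and $T_0$. Assume that the corresponding functions \eqref{KN} obey $\sup_nN_n(t)\to0$ as $t\to0$, that $\rho^n_0\to\rho_0$ in $L^1_{\rm loc}$, and that $m_0^n\to m_0$ in distributions. Then the solutions converge: $u^n\to u$ locally uniformly on $\overline\Om\times(0,T_0]$, and $\rho^n(t)\to\rho(t)$ in $L^q_{\rm loc}$ for all $t\le T_0$ and $q<\infty$.
\end{corollary}

The second theorem shows that the term $[\rho_0]$ cannot be omitted from \eqref{data}. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(s)\,ds/s<\infty$.

\begin{theorem}\label{t2}
Let $\Om$ be bounded, let $P\in C^1[0,\infty)$ with $P'>0$ on $(0,\infty)$, and let $\omega$ be a modulus which is not Dini. Then there is $\rho_0$ with
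\[
\tfrac12\le\rho_0\le1,\qquad|\rho_0(x)-\rho_0(y)|\le\omega(|x-y|)\quad(x,y\in\overline\Om)
\]
such that the following hold.
\begin{enumerate}
\item[\rm(i)] For every $m_0\in L^1_{\rm loc}$ and every $T>0$, problem \eqref{ns}--\eqref{bc} has no solution on $[0,T]$.
\item[\rm(ii)] Let $0<\rho_0^n\in C^\infty(\overline\Om)$ converge uniformly to $\rho_0$. Let $(\rho^n,u^n)$ be the strong solution with data $(\rho_0^n,0)$, and $T_n^*$ its lifespan. Then for every $T>0$
\[
\lim_{n\to\infty}\ \sup_{t<\min\{T,T_n^*\}}\|\rho^n(t)\|_\infty=\infty .
\]
\end{enumerate}
If $\omega(s)=1/\log(1/s)$ for small $s$, then also $\rho_0\in W^{1,3}(\Om)$.
\end{theorem}

\begin{remark}
Condition \eqref{data} contains \eqref{old}. Indeed, $[\rho_0]<\infty$ as soon as $|\rho_0(x)-\rho_0(b)|\le C\omega(|x-b|)$ for $x\in\Om$ and $b\in\pa\Om$, with a Dini modulus $\omega$. This allows arbitrary bounded densities away from the wall. For $u_0\in D^1_0$ we have $N(t)\le4t^{1/4}(1+\|\na u_0\|_2)$. By real interpolation between $L^2$ and $D^1_0$, we also have $N(1)<\infty$ if $u_0\in\dot B^{1/2}_{2,1}(\R^3)$; for bounded $\Om$ this refers to the extension of $u_0$ by zero. The hypothesis on $N_n$ in Corollary \ref{c1} holds if $u_0^n$ is bounded in $D^1_0$ or converges in $\dot B^{1/2}_{2,1}$. The strong solutions of \cite{Hu} satisfy Definition \ref{def}, so they agree with ours while both exist.
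\end{remark}

\begin{remark}
Compared with the local result of \cite{HPZ}, Theorem \ref{t1} reaches the critical exponent and covers no-slip boundaries, non-monotone pressures, and large data with vacuum at infinity. Compared with the hypotheses of \cite{DK}, it needs no continuity or differentiability of the density in $\R^3$. On the other hand, for their data the authors of \cite{HPZ} prove uniqueness among all finite-energy weak solutions, which we do not claim, and \cite{DK} includes the temperature.
\end{remark}

\begin{remark}
For bounded $\Om$ and $P$ as in Theorem \ref{t2}, the two theorems say that the problem is solvable for all densities with modulus $\omega$ \emph{if and only if} $\omega$ is Dini. The Besov index of the velocity is optimal in our class, as it is in that of \cite{DK}. Indeed, the Lorentz norm $\|f\|_{L^{3,1}}$ is at most $Ca$, so formula \eqref{lag} below forces $m_0\in L^{3,1}_{\rm loc}(\Om)$. A singularity $|x|^{-1}/\log(1/|x|)$ violates this, although it lies in $B^{1/2}_{2,r}$ for every $r>1$. We do not know whether $u_0\in L^{3,1}$ suffices in some wider class of solutions.
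\end{remark}

Let us describe the proofs and the origin of the tools. We use Hoff's estimates for $\dot u$ \cite{Ho1} and the splitting of $u$ into a pressure part and an inertial part from Sun--Wang--Zhang \cite{SWZ}. The critical exponent is reached by comparing $u$, at each time scale, with a stationary field $\phi$. Related dyadic arguments appear in \cite{Zh,DK}. Near the wall we propagate $[\rho]$ by a Campanato iteration, as in the theory of Dini mean oscillation \cite{DEK}. Measuring the density at the wall follows \cite{Pe}, and sums of mean oscillations along the flow are also used in \cite{DK}.

Since $u$ need not be Lipschitz, the usual Lagrangian proof of uniqueness does not apply. We estimate the relative deformation gradient of two flows in $L^2$ and $L^4$ simultaneously, and conclude by a truncation in the manner of Yudovich \cite{Yu}. This uses no explicit formula for the pressure part of the velocity, so it works in bounded domains. For Theorem \ref{t2} we compute the leading part of $\na u$ at a boundary point, and show that a pressure deficit close to the wall produces a compression whose sign persists. This scheme is modelled on work of Kiselev--\v Sver\'ak \cite{KS} and Elgindi--Jeong \cite{EJ} on the Euler equations.

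Section 2 contains the elliptic estimates and the properties of the flow. The velocity is estimated in Section 3 and the density in Section 4. The main results are proved in Section 5.

\section{Preliminaries}

We subtract a constant from $P$ so that $P(\ri)=0$. We write $(\na u)_{ij}=\pa_ju_i$ and
\[
\nu=2\mu+\lambda,\quad \bS(A)=\mu A+(\mu+\lambda)(\tr A)I,\quad Lu=-\dv\bS(\na u),\quad\bT=\bS(\na u)-PI .
\]
Then $\nu\ge\mu$, $\bS(A):A\ge\mu|A|^2$, and the momentum equation reads $f=\dv\bT$.

Our approximate solutions come from the following special case of \cite[Theorem 1.1 and Proposition 3.1]{Hu}; see also \cite{CCK}.

\begin{lemma}\label{reg}
Let $P\in C^1[0,\infty)$, $\inf\rho_0>0$, $\rho_0-\ri\in H^1\cap W^{1,4}$ and $u_0\in C_c^\infty(\Om)$. There is a unique strong solution on a maximal interval $[0,T^*)$. On $[0,T]$, $T<T^*$, it satisfies $\inf\rho>0$ and
\[
\rho-\ri\in C_t(H^1\cap W^{1,4}),\quad u\in L^\infty_tH^2\cap L^2_tW^{2,4},\quad u_t\in L^\infty_tL^2\cap L^2_tH^1_0 .
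\]
If $T^*<\infty$, then $\|\na u\|_2+\|\rho-\ri\|_{H^1\cap W^{1,4}}$ is unbounded as $t\to T^*$.
\end{lemma}

We call these solutions \emph{regular}. Next we consider $v,w\in D^1_0$ with
\begin{equation}\label{vw}
Lv=-\na p,\qquad Lw=-f,\qquad p\in L^2\cap L^\infty,\quad f\in L^2 .
\end{equation}
Taking the divergence shows that $H:=\nu\dv v-p\in L^2$ is harmonic. In particular $H=0$ if $\Om=\R^3$. Let $\|g\|_{BMO}$ be the supremum of $\osc(g;x,s)$ over $x\in\overline\Om$ and $s>0$.

\begin{lemma}\label{ell}
We have
\begin{gather}
\|\na v\|_{BMO}\le C\|p\|_{L^2\cap L^\infty},\qquad\|\na v\|_q\le Cq\|p\|_{L^2\cap L^\infty}\quad(2\le q<\infty),\label{ev}\\
\|\na^2w\|_q\le C\|f\|_q\ \ (2\le q\le6),\quad\|\na w\|_6\le C\|f\|_2,\quad\|\na w\|_\infty+[\na w]\le C\|f\|_2^{1/2}\|f\|_6^{1/2},\label{ew}\\
\|g\|_\infty\le C+C(\|g\|_2+\|g\|_{BMO})\log(e+\|\na g\|_4)\qquad(g\in L^2\cap W^{1,4}).\label{log}
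\end{gather}
\end{lemma}

\begin{proof}
The $BMO$ bound and \eqref{log} are in \cite[Section 2]{SWZ}; for bounded domains the former is due to Acquistapace \cite{Ac}. The $L^q$ bound in \eqref{ev} follows from the John--Nirenberg inequality. The first bound in \eqref{ew} is classical \cite{ADN}, and the Gagliardo--Nirenberg inequality then controls $\|\na w\|_6$ and $\|\na w\|_\infty$. For bounded $\Om$, extend $\na w$ to $\R^3$ by a Sobolev extension operator. Poincar\'e's inequality gives $\osc(\na w;b,s)\le C\min\{s^{1/2}\|f\|_6,s^{-1/2}\|f\|_2\}$, and integration in $s$ bounds $[\na w]$.
\end{proof}

In the next two lemmas $\Om$ is bounded and $d(x)=\operatorname{dist}(x,\pa\Om)$. Fix a small $s_0>0$ such that $d$ is smooth where $d\le2s_0$, and $\pa\Om$ is a graph of small slope in each $B_{2s_0}(b)$, $b\in\pa\Om$. For $s\le s_0$ let $\sm_s$ be the mean of $\na v$ over $\Om_s(b)$. By \eqref{ev} and the inequalities of John--Nirenberg and Morrey,
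\begin{equation}\label{aff}
|v(x)-\sm_s(x-b)|\le Cs\|p\|_\infty\ \text{ on }\overline{\Om_s(b)},\qquad |\sm_s|\le Cs^{-1/2}\|p\|_\infty .
\end{equation}

\begin{lemma}\label{camp}
Let $0<r\le1$ and $\|p\|_\infty+[p]_r\le1$. Then, with $C$ independent of $r$,
\[
[\na v]_r\le C,\qquad|v(x)|\le C(d(x)+r),\qquad|\dv v|\le C\ \text{ a.e. in }\{d\ge r\}.
\]
\end{lemma}

\begin{proof}
Fix $b\in\pa\Om$ and write $\Om_s=\Om_s(b)$. For $s\le s_0$ put
\[
E(s)=s^{-3/2}\min_{\alpha\in\R^3}\|\na(v-\alpha d)\|_{L^2(\Om_s)} .
\]
The minimizer satisfies $|\alpha|\le Cs^{-3/2}\|\na v\|_{L^2(\Om_s)}\le Cs^{-1/2}$, by \eqref{ev} with $q=6$. Let $v_1\in H^1_0(\Om_s)$ solve $Lv_1=-\na p$, so that $s^{-3/2}\|\na v_1\|_{L^2(\Om_s)}\le C\osc(p;b,s)$. The function $z=v-v_1-\alpha d$ vanishes on $\pa\Om\cap B_s(b)$ and solves $Lz=-L(\alpha d)$, whose right side is smooth and of size $|\alpha|$. Local boundary regularity \cite{ADN}, rescaled, gives
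\[
\|\na z\|_{L^\infty(\Om_{s/2})}+s\|\na^2z\|_{L^\infty(\Om_{s/2})}\le C\big(E(s)+\osc(p;b,s)+s^{1/2}\big).
\]
Since $z$ vanishes on the boundary, $\na z(b)=\alpha'\otimes\na d(b)$ for some $\alpha'$. For $\vartheta\le1/2$, it follows that $|\na(z-\alpha'd)|$ is bounded on $\Om_{\vartheta s}$ by $C\vartheta$ times the right side above. Fixing $\vartheta$ small, we get
\[
E(\vartheta s)\le\tfrac12E(s)+C\osc(p;b,s)+Cs^{1/2}.
\]
If $r<s_0$, integration against $ds/s$ over $(r,s_0)$ yields $\int_r^{s_0}E\,ds/s\le C$. Since $\osc(\na v;b,s)\le E(s)+Cs^{1/2}$ and $[\na v]_{s_0}\le C\|\na v\|_2$, the first claim follows.

Comparing the means over the sets $\Om_{2^js}$, $j\ge0$, we find $s^{-3/2}\|\na v\|_{L^2(\Om_s)}\le C(\|\na v\|_2+[\na v]_r)\le C$ for all $s\ge r$. Given $x$, let $b$ be a nearest boundary point. The second claim follows from \eqref{aff} with $s=d(x)+r$, or from $\|v\|_\infty\le C$ if this $s$ exceeds $s_0$. The third follows from the mean value property of $H$ on $B_{d(x)}(x)\subset\Om_{2d(x)}$.
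\end{proof}

The next lemma is used only for Theorem \ref{t2}. Choose coordinates such that $0\in\pa\Om$ and $\Om=\{x_3>\zeta(x')\}$ near $0$, where $\zeta(0)=0$ and $\na\zeta(0)=0$. Set
\[
k(x)=\frac{x_3}{|x|^3},\qquad\sD=\operatorname{diag}(\mu,\mu,\nu),\qquad c_0=\frac{\mu}{\pi(3\mu+\lambda)}>0 .
\]

\begin{lemma}\label{key}
Let $\|p\|_\infty\le1$, $s\le s_0/4$ and $\alpha(s)=c_0\sD^{-1}\int_{\Om\setminus B_s(0)}p\,\na k\,dx$. Then on $\Om_{2s}(0)$, for every $\delta>0$,
\[
|v(x)-x_3\alpha(s)|\le Cs,\qquad|\dv v(x)-\alpha_3(s)|\le C_\delta\ \text{ a.e. in }\{d\ge\delta s\}.
\]
\end{lemma}

\begin{proof}
Let $\sm=\sm_{4s}$ and $\bar\alpha=\sm e_3$. Evaluating \eqref{aff} at the boundary points $se_i+\zeta(se_i)e_3$ gives $|\sm e_i|\le C$ for $i=1,2$. Hence $v=x_3\bar\alpha+O(s)$ on $\Om_{4s}(0)$, and $\tr\sm=\bar\alpha_3+O(1)$. If $x\in\Om_{2s}(0)$ and $d(x)\ge\delta s$, the mean value property of $H$ and the $BMO$ bound give $|\dv v(x)-\tr\sm|\le C_\delta$. So it suffices to show that $\bar\alpha=\alpha(s)+O(1)$.

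For a unit vector $e$ we use a multiple of the Poisson kernel of $L$ in the half-space,
\[
\Gamma(z)=(3\mu+\lambda)k(z)e+(\mu+\lambda)z_3\na\pa_e|z|^{-1}.
\]
Since $k=-\pa_3|z|^{-1}$, we have $\dv\Gamma=2\mu\pa_ek$ and $\Delta\Gamma=-2(\mu+\lambda)\na\pa_ek$. Thus $L\Gamma=0$ for $z\ne0$, and $\Gamma=0$ where $z_3=0$, $z\neq0$. Let $\chi$ be a smooth cutoff at scale $s$, equal to $0$ on $B_{s/2}$ and to $1$ outside $B_s$. Let $\eta\in C_c^\infty(B_{s_0/2})$ equal $1$ on $B_{s_0/4}$, and put $\varphi=\eta\chi\Gamma$, so that $|\na\varphi|\le C|z|^{-3}$.

The map $z\mapsto(z',z_3+\zeta(z'))$ preserves volume and has gradient $I+O(|z|)$. Let $\tilde v,\tilde p$ be the compositions of $v,p$ with it. The weak form of \eqref{vw} gives, with integrals over $\{z_3>0\}\cap B_{s_0/2}$,
\[
\Big|\int\tilde v\cdot L\varphi-\int\tilde p\dv\varphi\Big|\le C\int|z|^{-2}(|\na\tilde v|+1)\le C,
\]
because $\|\na v\|_6\le C$. Moreover $\int\tilde p\dv\varphi=2\mu\int_{\Om\setminus B_s}p\,\pa_ek\,dx+O(1)$. The function $L\varphi$ is $O(s^{-4})$ on $B_s\setminus B_{s/2}$, where $\tilde v=z_3\bar\alpha+O(s)$, and it is bounded elsewhere. Therefore
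\[
\int\tilde v\cdot L\varphi=\int_{z_3>0}z_3\,\bar\alpha\cdot L(\chi\Gamma)\,dz+O(1)=-\int_0^\infty z_3\,\bar\alpha\cdot\sD\gamma''(z_3)\,dz_3+O(1),
\]
where $\gamma(z_3)=\int_{\R^2}\chi\Gamma\,dz'$. Now $\gamma(0)=0$. For $z_3>s$ we have $\gamma=2\pi(3\mu+\lambda)e$, since $\int k\,dz'=2\pi$ and $\int\na^2|z|^{-1}dz'=0$. Integrating by parts in $z_3$, we conclude that
\[
2\pi(3\mu+\lambda)\,e\cdot\sD\bar\alpha=2\mu\int_{\Om\setminus B_s}p\,\pa_ek\,dx+O(1).\qedhere
\]
\end{proof}

Finally, let $(\rho,u)$ be any solution, in either kind of domain. From now on $u=v+w$ is the splitting \eqref{vw} with $p=P(\rho)$, and $u,v,w$ are extended by zero outside $\Om$. Lemma \ref{ell} and Morrey's inequality with $q=4+\log(1/|x-y|)$ give
\begin{equation}\label{LL}
\|u\|_\infty^2\le C\|\na u\|_2(1+\|f\|_2),\qquad|u(x)-u(y)|\le C(1+a)|x-y|\log\frac e{|x-y|}\quad(|x-y|\le1).
\end{equation}
By Osgood's theorem, $u$ has a unique flow $X(t,\cdot)$. It consists of homeomorphisms of $\R^3$ which fix every point outside $\Om$. We write $g\circ X$ for the function $g$ at time $t$ and position $X(t,y)$.

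We shall use two elementary facts.
\begin{enumerate}
\item[(A)] Suppose that homeomorphisms $Y_n$ and their inverses converge locally uniformly to $Y$ and $Y^{-1}$, with Jacobians locally bounded above and below uniformly in $n$. If $g_n\to g$ in $L^q_{\rm loc}$, $q<\infty$, then $g_n\circ Y_n\to g\circ Y$ in $L^q_{\rm loc}$. (Approximate $g$ by continuous functions.)
\item[(B)] If $\cI\ge0$ and $\|\cI\|_q\le Cqt$ for all $q\ge2$, then $\int\cI^2e^{8\cI}\le C't^2$ for small $t$. (Expand the exponential.)
\end{enumerate}

\begin{lemma}\label{flow}
Let $J=\exp\int_0^t(\dv u)\circ X\,d\tau$. Then $J$ and $1/J$ are locally bounded in $\Om$, $\int_\Om(g\circ X)J\,dy=\int_\Om g\,dx$ for $g\in L^1$, and
\begin{equation}\label{lag}
J\,\rho\circ X=\rho_0,\qquad J\,(\rho u)\circ X=m_0+\int_0^tJ\,f\circ X\,d\tau .
\end{equation}
If $\dv u\in L^1(0,T;L^\infty)$, then for small $t$ both $X(t)$ and $X(t)^{-1}$ lie in $W^{1,8}_{\rm loc}(\R^3)$, and almost everywhere $\pa_t\na X=(\na u\circ X)\na X$ and $\det\na X=J$.
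\end{lemma}

\begin{proof}
By \eqref{LL}, the flows $X^\ve$ of the spatial mollifications $u^\ve$ converge uniformly to $X$, and so do their inverses. Trajectories starting in a compact subset of $\Om$ stay in a compact subset. There $\dv u=\dv w+(H+P)/\nu$ is bounded by $C(1+a)$. Hence (A) applies to $X^\ve$, and the change of variables formula passes to the limit.

By the commutator lemma of DiPerna--Lions \cite[Lemma II.1]{DL}, the mollifications of $\rho$ and $\rho u$ solve the continuity equation with velocity $u$ and sources $0$ and $f$, up to errors that tend to zero in $L^1(0,T;L^1_{\rm loc}(\Om))$. Integrating along $X$ and passing to the limit gives \eqref{lag}.

If $\dv u\in L^1_tL^\infty$, the Jacobian bounds are global. By \eqref{ev}, $\cI=\int_0^t|\na v^\ve|\circ X^\ve d\tau$ then satisfies the hypothesis of (B). Since $|\na X^\ve|+|(\na X^\ve)^{-1}|\le Ce^{\cI}$, we get uniform $W^{1,8}_{\rm loc}$ bounds. By (A), along a subsequence $\na u^\ve\circ X^\ve\to\na u\circ X$ in $L^1(0,T)$ for almost every $y$. So the linear equation for $\na X^\ve$ passes to the limit, and Liouville's formula gives $\det\na X=J$.
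\end{proof}

We always use the representatives of $\rho$ and $\rho u$ that \eqref{lag} defines for every $t$.

\section{A priori estimates (I)}

This section concerns regular solutions. Here and in Section 4, constants depend only on $\mu,\lambda,\Om$, a given number $\bar M\ge1$, and the Lipschitz constant of $P$ on $[0,\bar M]$. The goal is the following estimate.

\begin{proposition}\label{pv}
There is $\ve_1\in(0,1]$ with the following property. Let $T\le T^*$, $N(T)\le\ve_1$, $\|\rho_0-\ri\|_2\le\bar M$, and $\rho\le\bar M$ on $[0,T)$. Then $T<T^*$, and on $[0,T]$ we have \eqref{est} and $\|\rho-\ri\|_2\le2\bar M$.
\end{proposition}

Note that $N(t)\ge4t^{1/4}$, so $T\le1$. In the next two lemmas we work on an interval $[0,t]\subset[0,T)$ on which
\begin{equation}\label{boot}
\rho\le\bar M,\qquad\|\rho-\ri\|_2\le2\bar M,\qquad\int_0^t\|\na u\|_2^4\,ds\le1 .
\end{equation}
Then $\|P\|_{L^2\cap L^\infty}\le C$, and Lemma \ref{ell} gives
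\begin{equation}\label{e6}
\|\na u\|_6\le C(1+\|\sqrt\rho\,\dot u\|_2),\qquad\|\na w\|_\infty^2\le Ca^2\le C\|\sqrt\rho\,\dot u\|_2\|\na\dot u\|_2 .
\end{equation}

\begin{lemma}\label{l0}
Under \eqref{boot}, $\int_0^t(1+\|\na u\|_2^2)\,ds\le CK(t)^2$.
\end{lemma}

\begin{proof}
Take $\phi\in D^1_0$ with $\sqrt{\rho_0}(u_0-\phi)\in L^2$, and put $z=u-\phi$. Then
\[
\frac12\frac d{dt}\|\sqrt\rho\,z\|_2^2+\int\bT:\na z=-\int\rho(u\cdot\na\phi)\cdot z\le C\|\na u\|_2\|\na\phi\|_2\|\sqrt\rho\,z\|_2^{1/2}\|\na z\|_2^{1/2}.
\]
Since $\int\bT:\na z\ge\mu\|\na z\|_2^2-C(1+\|\na\phi\|_2)\|\na z\|_2$, Young's inequality gives
\[
\frac d{dt}\|\sqrt\rho\,z\|_2^2+\mu\|\na z\|_2^2\le C(1+\|\na\phi\|_2^2)+C\|\na u\|_2^4\|\sqrt\rho\,z\|_2^2 .
\]
Apply Gronwall's inequality and minimize over $\phi$.
\end{proof}

\begin{lemma}\label{l1}
Under \eqref{boot}, estimate \eqref{est} holds.
\end{lemma}

\begin{proof}
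Let $\mathcal E=C_0+\int\big(\frac12\bS(\na u):\na u-P\dv u\big)$, with $C_0$ so large that $\mathcal E$ is comparable to $1+\|\na u\|_2^2$. The material derivatives of $\na u$ and $P$ are $\na\dot u-\na u\na u$ and $-\rho P'\dv u$, and $\int\bT:\na\dot u=-\int\rho|\dot u|^2$. Hence
\[
\mathcal E'+\|\sqrt\rho\,\dot u\|_2^2\le C\int(|\na u|^3+|\na u|^2)\le C\|\na u\|_2^{3/2}\|\na u\|_6^{3/2}+C\mathcal E .
\]
By \eqref{e6}, $\mathcal E'+\frac12\|\sqrt\rho\,\dot u\|_2^2\le C(1+\|\na u\|_2^4)\mathcal E$. Multiplying by $t$ and using Gronwall's inequality and Lemma \ref{l0}, we get
\begin{equation}\label{h1}
t\mathcal E(t)+\int_0^ts\|\sqrt\rho\,\dot u\|_2^2\,ds\le CK(t)^2 .
\end{equation}
Next, apply $\pa_t+\dv(\,\cdot\otimes u)$ to $\rho\dot u=\dv\bT$. This gives
\[
(\rho\dot u)_t+\dv(\rho\dot u\otimes u)=\dv\big(\dot\bT+\bT\dv u-\bT(\na u)^{\top}\big)=-L\dot u+\dv R,
\]
with $|R|\le C(|\na u|^2+|\na u|)$. The identity holds in $L^2_tH^{-1}$, and we test it with $\dot u\in L^2_tH^1_0$. Since $|\na u|^4\le4|\na u|^2|\na w|^2+4|\na v|^4$, we obtain from \eqref{ev} and \eqref{e6}
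\[
\frac d{dt}\|\sqrt\rho\,\dot u\|_2^2+\mu\|\na\dot u\|_2^2\le Ca^2\|\na u\|_2^2+C\mathcal E\le\frac\mu2\|\na\dot u\|_2^2+C\|\na u\|_2^4\|\sqrt\rho\,\dot u\|_2^2+C\mathcal E .
\]
Multiply by $t^2$, and use Gronwall's inequality, \eqref{h1} and Lemma \ref{l0}.
\end{proof}

The function $K$ is nondecreasing and $K(t)/\sqrt t$ is nonincreasing. The following lemma uses no other property of $K$, and does not require the solution to be regular.

\begin{lemma}\label{l2}
If $\rho\le\bar M$ and \eqref{est} holds on $[0,t]$, $t\le1$, then $K(t)\le t^{1/4}N(t)$ and
\[
\int_0^t(1+a+\|\sqrt\rho\,\dot u\|_2)\,ds\le CN(t),\quad\int_0^tsa^2ds\le CN(t)^2,\quad\int_0^t\|\na u\|_2^4\,ds\le CN(t)^4 .
\]
\end{lemma}

\begin{proof}
Since $K(s)\ge K(t)\sqrt{s/t}$ for $s\le t$, we have $t^{-1/4}K(t)\le N(t)$ and $t^{-1/4}K(t)\le C(N(t)-N(t/2))$. The bounds for $\sqrt\rho\,\dot u$ and $\na u$ now follow directly from \eqref{est}. Also $a^4\le C\|\sqrt\rho\,\dot u\|_2^2\|\na\dot u\|_2^2$, so $\int_{t/2}^ta^4\le Ct^{-4}K(t)^4$. H\"older's inequality gives
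\[
\int_{t/2}^ta\,ds\le Ct^{-1/4}K(t),\qquad\int_{t/2}^tsa^2\,ds\le Ct^{-1/2}K(t)^2 .
\]
Replace $t$ by $2^{-j}t$ and sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pv}]
The continuity equation gives $\frac d{dt}\|\rho-\ri\|_2^2=-\int(\rho^2-\ri^2)\dv u$. So, as long as \eqref{boot} holds, Lemmas \ref{l1} and \ref{l2} yield $\|\rho-\ri\|_2\le\bar M+C\ve_1$ and $\int_0^t\|\na u\|_2^4\le C\ve_1^4$. For small $\ve_1$, continuity shows that \eqref{boot} and \eqref{est} hold for all $t<T$.

Let $y=e+\|\na\rho\|_2+\|\na\rho\|_4$. By Lemma \ref{ell}, $\|\na^2v\|_{L^2\cap L^4}\le Cy$ and $\|\na v\|_\infty\le C\log y$. Differentiating the continuity equation, we find
\[
y'\le C\|\na u\|_\infty y+C\|\na^2u\|_{L^2\cap L^4}\le C(a+\log y)y+C(\|f\|_2+\|f\|_6).
\]
By \eqref{est}, $a$ and $\|f\|_2+\|f\|_6$ are integrable on $(T/2,T)$. Thus $y$ and $\|\na u\|_2$ stay bounded as $t\to T$, and $T<T^*$ by Lemma \ref{reg}.
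\end{proof}

\section{A priori estimates (II)}

Now $(\rho,u)$ is any solution in the sense of Definition \ref{def} with $\rho\le\bar M$.

\begin{proposition}\label{pd}
There is $\ve_2>0$ such that, if $[\rho_0]\le\bar M$ and $\int_0^T(1+a)\,dt\le\ve_2$, then for all $t\le T$
\[
[\rho(t)]\le C,\qquad\int_0^t\|\dv u\|_\infty\,d\tau\le\log\tfrac32,\qquad\|\rho(t)\|_\infty\le\tfrac32\|\rho_0\|_\infty .
\]
\end{proposition}

We do not know in advance that $[\rho(t)]$ is finite. We therefore work with $0<r\le1$ and
\[
\beta_r(t)=\int_0^t\big(1+a+[\rho]_r\big)\,d\tau,
\]
which is finite and continuous because $[\rho]_r\le C\log(e/r)$.

\begin{lemma}\label{tr}
Let $\Om$ be bounded. There are $C_*\ge1$ and $C$, independent of $r$, such that the following hold with $\kappa=\exp(C_*\beta_r(t))$.
\begin{enumerate}
\item[\rm(i)] For $y\in\overline\Om$ and $b\in\pa\Om$, each of the functions $d(X(\tau,y))+r$ and $|X(\tau,y)-b|+r$ varies by at most a factor $\kappa$ for $\tau\in[0,t]$.
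\item[\rm(ii)] If $\varrho_0\in L^\infty$ and $\varrho\circ X=\varrho_0/J$, then $[\varrho(t)]_r\le C\kappa^4\big([\varrho_0]_r+\|\varrho_0\|_\infty+\|\varrho(t)\|_\infty\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[P(\rho)]_r\le C[\rho]_r$, Lemma \ref{camp} and \eqref{ew} give
\begin{equation}\label{pt}
|u|\le C_*\beta_r'\,(d+r),\qquad[\dv u]_r\le C_*\beta_r',\qquad|\dv u|\le C_*\beta_r'\ \text{ in }\{d\ge r\}.
\end{equation}
The first bound implies (i), because $d(x)\le|x-b|$.

Fix $b\in\pa\Om$ and $s\ge r$. Put $U=\Om_s(b)\cap\{d>2\kappa r\}$ and $Y_\tau=X(\tau)\circ X(t)^{-1}$. By (i), $Y_\tau$ maps $U$ into $\Om_{2\kappa s}(b)\cap\{d\ge r\}$ for all $\tau\le t$. By \eqref{pt}, its Jacobian on $U$ lies between $1/\kappa$ and $\kappa$. Hence for every $g$
\[
s^{-3/2}\inf_c\|g\circ Y_\tau-c\|_{L^2(U)}\le C\kappa^2\osc(g;b,2\kappa s).
\]
We have $\varrho(t)=(\varrho_0\circ Y_0)\exp\big(-\int_0^t\dv u(\tau)\circ Y_\tau\,d\tau\big)$, and on $U$ the exponent is at most $\log\kappa$ in absolute value. Therefore
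\[
s^{-3/2}\inf_c\|\varrho(t)-c\|_{L^2(U)}\le C\kappa^3\Big(\osc(\varrho_0;b,2\kappa s)+\|\varrho_0\|_\infty\int_0^t\osc(\dv u;b,2\kappa s)\,d\tau\Big).
\]
The optimal $c$ can be taken with $|c|\le\|\varrho(t)\|_\infty$, and $|\Om_s(b)\setminus U|\le C\kappa rs^2$. So $\osc(\varrho(t);b,s)$ exceeds the left side by at most $C\|\varrho(t)\|_\infty(\kappa r/s)^{1/2}$. Integrate against $ds/s$ over $(r,\infty)$, and use \eqref{pt} and $C_*\beta_r\le\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pd}]
Let $\Om$ be bounded. As long as $\beta_r(t)\le1$, Lemma \ref{tr} with $\varrho=\rho$ gives $[\rho(t)]_r\le C$, and hence $\beta_r(t)\le C\ve_2$. For small $\ve_2$ it follows by continuity that $[\rho(t)]_r\le C$ on $[0,T]$. Letting $r\to0$ here and in \eqref{pt}, we get $[\rho(t)]\le C$ and $\|\dv u\|_\infty\le C(1+a)$. The last bound also holds in $\R^3$, where $\dv u=\dv w+P/\nu$. Decrease $\ve_2$ and use \eqref{lag}.
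\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

Both proofs use a compactness lemma. It assumes nothing about the oscillation of the density at the boundary.

\begin{lemma}\label{comp}
Let $(\rho^n,u^n)$ be solutions on $[0,T]$, $T\le1$, with pressures $P_n$ and far-field densities $\ri^n\to\ri$. Assume that:
\begin{itemize}
\item $P_n\to P$ locally uniformly, with locally uniform Lipschitz bounds;
\item $\rho^n-\ri^n$ is bounded in $L^\infty(0,T;L^2\cap L^\infty)$;
\item \eqref{est} holds with $K_n$ and a fixed constant, and $\sup_nN_n(t)\to0$ as $t\to0$;
\item $\rho_0^n\to\rho_0$ in $L^1_{\rm loc}$ and $m_0^n\to m_0$ in distributions.
\end{itemize}
Then a subsequence converges, in the sense of Corollary \ref{c1}, to a solution with data $(\rho_0,m_0)$. This solution satisfies \eqref{est} with $K$ replaced by the limit of $K_n$ along the subsequence.
\end{lemma}

\begin{proof}
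We pass to subsequences freely. By Helly's theorem, $K_n$ converges pointwise to a function $K_*$ with the same monotonicity properties, and $\int_0^Tt^{-5/4}K_*\,dt<\infty$ by Fatou's lemma. By Lemma \ref{l2}, $u^n$ is bounded in $L^4(0,T;D^1_0)$. For each $\tau>0$, \eqref{est} and Lemma \ref{ell} bound $u^n$ in $L^\infty(\tau,T;W^{1,6})$, and $u^n_t=\dot u^n-u^n\cdot\na u^n$ in $L^2(\tau,T;L^6)$. Hence $u^n\to u$ locally uniformly on $\overline\Om\times(0,T]$ and in $L^2(0,T;L^2_{\rm loc})$.

By \eqref{LL} we have $\|u^n\|_\infty\le Ct^{-1/2}$, and the flows $X_n$ and their inverses are equicontinuous. So they converge locally uniformly to homeomorphisms. In particular, all trajectories starting in a compact subset of $\Om$ stay in one compact subset. On that set, the effective flux $F_n=\nu\dv u^n-P_n(\rho^n)=\nu\dv w^n+H^n$ satisfies
\[
|F_n|\le C(1+a_n),\qquad\|F_n\|_{C^{1/2}}\le C(1+\|f^n\|_2+\|f^n\|_6).
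\]
The second bound is uniformly in $L^2(\tau,T)$, and $\int_0^\tau(1+a_n)\le CN_n(\tau)$ is uniformly small for small $\tau$. Thus the functions $\Lambda_n=\int_0^tF_n\circ X_n\,d\tau$ are locally bounded and equicontinuous, and converge locally uniformly in $\Om\times[0,T]$. The functions $\ell_n=\log J_n$ are locally bounded uniformly in $n$, and by \eqref{lag}
\[
\nu\ell_n(t,y)=\Lambda_n(t,y)+\int_0^tP_n\big(\rho_0^n(y)e^{-\ell_n(\tau,y)}\big)\,d\tau .
\]
We may assume $\rho_0^n\to\rho_0$ almost everywhere. Gronwall's inequality then shows that $\ell_n(\cdot,y)$ is uniformly Cauchy for almost every $y$. By (A), $\rho^n(t)=(\rho_0^ne^{-\ell_n})\circ X_n^{-1}$ converges in $L^q_{\rm loc}$ for every $t$ and $q<\infty$.

These convergences allow us to pass to the limit in \eqref{ns}--\eqref{ic}. Estimate \eqref{est} with $K_*$ follows by weak lower semicontinuity, and Lemma \ref{l2} gives the integrability required in Definition \ref{def}.
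\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Step 1: approximation of the data.} With a standard mollifier $j_\ve$, put
\[
\rho_{0,\ve}(x)=\ve+\int_\Om j_\ve(x-y)\rho_0(y)\,dy\Big/\int_\Om j_\ve(x-y)\,dy .
\]
In $\R^3$ its far-field value is $\ri+\ve$. For bounded $\Om$, $\osc(\rho_{0,\ve};b,s)$ is at most $C\osc(\rho_0;b,2s)$ if $s\ge\ve$, and at most $CMs/\ve$ if $s\le\ve$. So $\rho_{0,\ve}$ satisfies the bound in \eqref{data} with $M'=CM$ in place of $M$.

For $j\ge0$ choose $\phi_j\in D^1_0$ with $\|\sqrt{\rho_0}(u_0-\phi_j)\|_2+2^{-j}\|\na\phi_j\|_2\le K(4^{-j})$. Fix $n$. If $\Om=\R^3$, multiply $\phi_0,\dots,\phi_n$ by a common cutoff at a large scale. This does not increase the norms $\|\sqrt{\rho_0}(\phi_n-\phi_j)\|_2$, and it changes the gradients by arbitrarily little in $L^2$. Then approximate these functions in $H^1$ by $\phi_j^n\in C_c^\infty(\Om)$, and finally take $\rho_0^n=\rho_{0,\ve}$ with $\ve\le1/n$ small. In this way we achieve
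\[
\|\sqrt{\rho_0^n}\,(\phi^n_n-\phi^n_j)\|_2+2^{-j}\|\na\phi_j^n\|_2\le3K(4^{-j})\ \ (j\le n),\qquad\|\rho_0^n\phi_n^n-\rho_0\phi_n\|_{L^2(\Om\cap B_n)}\le\frac1n .
\]
Let $u_0^n=\phi_n^n$. Then $\rho_0^nu_0^n\to m_0$ in $L^2_{\rm loc}$. Testing the infimum in $K_n(t)$ with $\phi_j^n$ for $4^{-j-1}<t\le4^{-j}$, $j<n$, and with $\phi_n^n$ for $t\le4^{-n}$, we get $K_n\le CK$ on $(0,1]$. Let $P_n$ be mollifications of $P$, normalized as in Section 2.

\emph{Step 2: existence.} Let $(\rho^n,u^n)$ be the regular solutions for these data, and set $\bar M=2M'$. Let $T\le\min\{T_0,T_n^*\}$ be maximal such that $\rho^n\le\bar M$ on $[0,T)$. If $\ve_0$ is small, Proposition \ref{pv} gives $T<T_n^*$ and \eqref{est}. Lemma \ref{l2} and Proposition \ref{pd} then give $\rho^n\le\frac34\bar M$ on $[0,T]$. Hence $T=T_0$. Lemma \ref{comp} produces a solution on $[0,T_0]$ with $\rho\le\bar M$, $\|\rho-\ri\|_2\le2\bar M$ and \eqref{est}. Proposition \ref{pd} gives $[\rho(t)]\le C$ for every $t\le T_0$.

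\emph{Step 3: comparison of two flows.} Suppose that a second solution agrees with this one exactly up to a time $t_1\in[0,T_0)$. Both have the same density and momentum at $t_1$, and $[\rho(t_1)]<\infty$. So we may assume $t_1=0$, and it suffices to show that two solutions $(\rho_i,u_i)$, $i=1,2$, agree for a short time. From now on constants may depend on both solutions, and $t$ is small. By Proposition \ref{pd}, $\dv u_i\in L^1_tL^\infty$. Thus all of Lemma \ref{flow} applies, and $J_i$ and $1/J_i$ are bounded. Put
\begin{gather*}
Z=u_2\circ X_2-u_1\circ X_1,\qquad G_i=\na u_i\circ X_i,\qquad\Phi=\na X_2(\na X_1)^{-1},\qquad Q=\Phi-I,\\
W=\na Z\,(\na X_1)^{-1}=G_2\Phi-G_1,\qquad g=|G_1|+|G_2|,\qquad g_v=|\na v_1|\circ X_1+|\na v_2|\circ X_2 .
\end{gather*}
The chain rule is valid here and below, because $u_i(t)\in W^{1,6}$ for almost every $t$, while $X_i^{\pm1}\in W^{1,8}_{\rm loc}$ have Jacobians bounded above and below. With $a=a_1+a_2$ we have $g\le Ca+g_v$ and $\|g_v\|_q\le Cq$ for $q\ge2$. Moreover
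\begin{equation}\label{Q}
\pa_tQ=G_2\Phi-\Phi G_1=W-QG_1,\qquad|\pa_tQ|\le g(1+|Q|),\qquad Q(0)=0 .
\end{equation}
Hence $|Q|\le e^{\cI}-1$, where $\cI=\int_0^tg\le C+\cI_v$ and $\cI_v=\int_0^tg_v$. Distinguishing the cases $\cI_v\le1$ and $\cI_v>1$, and using (B), we find
\begin{equation}\label{Q0}
\int(|Q|^2+|Q|^8)\,dy\le C\int\big(\cI^2+\cI_v^2e^{8\cI_v}\big)dy\le Ct\int_0^t\|g\|_2^2\,d\tau+Ct^2=o(t).
\end{equation}

By \eqref{lag}, $\rho_0Z=\int_0^t(J_2\,f_2\circ X_2-J_1\,f_1\circ X_1)\,d\tau$, and $J_i\,f_i\circ X_i=\sqrt{\rho_0J_i}\,h_i\circ X_i$. Thus $\sqrt{\rho_0}Z\in W^{1,1}_tL^2$, and $E=\|\sqrt{\rho_0}Z\|_2^2$ is absolutely continuous with $E(0)=0$. Let $\varphi_i=Z\circ X_i^{-1}$. For almost every $t$, these functions lie in $L^6$ and vanish outside $\Om$. Their gradients satisfy
\[
\na\varphi_1\circ X_1=W,\qquad\na\varphi_2\circ X_2=W\Phi^{-1}=G_2-G_1\Phi^{-1}.
\]
Both are in $L^2$, because $G_i\in L^2\cap L^6$, $Q\in L^2\cap L^8$ and $|\Phi^{-1}|\le C(1+|Q|^2)$. So $\varphi_i\in D^1_0$. Also $f_i\cdot\varphi_i\in L^1$, since $\sqrt{\rho_i}\varphi_i\in L^2$. We may therefore test $f_i=\dv\bT_i$ with $\varphi_i$, using a cutoff if $\Om=\R^3$. As $\det\Phi=J_2/J_1$, this gives
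\[
\tfrac12E'=\int f_2\cdot\varphi_2\,dx-\int f_1\cdot\varphi_1\,dx=-\int J_1\big((\bT_2\circ X_2)\cof\Phi-\bT_1\circ X_1\big):W\,dy .
\]
Since $G_2-G_1=W-G_2Q$, the matrix in parentheses equals $\bS(W)+R$, where
\[
R=(\bT_2\circ X_2)(\cof\Phi-I)-\bS(G_2Q)-\big(P(\rho_0/J_2)-P(\rho_0/J_1)\big)I .
\]
Because $\det\Phi$ is bounded, $|J_2-J_1|\le C|\det\Phi-1|\le C|Q|$. Hence $|R|\le C(1+g)(|Q|+|Q|^2)$. Let $\Theta=|Q|^2+|Q|^4$ and $Y=\int\Theta\,dy$. For some $c\in(0,1)$ we obtain
\begin{equation}\label{EY}
E'+2c\|W\|_2^2\le C\int(1+g)^2\Theta\,dy,\qquad Y'\le2Y^{1/2}\|W\|_2+C\int g\,\Theta\,dy .
\end{equation}
For the second inequality we used the identity in \eqref{Q} to differentiate $|Q|^2$, and the inequality in \eqref{Q} to differentiate $|Q|^4$.

\emph{Step 4: uniqueness.} Let $\ell$ be a large number. Chebyshev's inequality and $\|g_v\|_q\le Cq$ give $|\{g_v>\ell\}|\le e^{-4c_1\ell}$ for some $c_1>0$. By \eqref{Q0}, $\|\Theta\|_2\le C\sqrt t$. So H\"older's inequality yields
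\begin{equation}\label{tail}
\int(1+g)^j\Theta\,dy\le C(a+\ell)^jY+C\sqrt t\,e^{-c_1\ell},\qquad j=1,2 .
\end{equation}
Consider $\mathcal H=E+c(\ell+1/t)Y$. It tends to $0$ as $t\to0$, by \eqref{Q0}. We have
\[
2c(\ell+1/t)Y^{1/2}\|W\|_2\le2c\|W\|_2^2+c\ell^2Y+cY/t^2,
\]
and the last term is cancelled in $\mathcal H'$ by the derivative of the weight $c/t$. Writing $a^2Y=ta^2\cdot Y/t$, we deduce from \eqref{EY} and \eqref{tail} that
\[
\mathcal H'\le C(\ell+a+ta^2)\mathcal H+C\ell\,t^{-1/2}e^{-c_1\ell},
\]
with $C$ independent of $\ell$. Hence $\mathcal H(t)\le C'\ell e^{(Ct-c_1)\ell}$. Letting $\ell\to\infty$ gives $Y=0$ for $t<c_1/C$. Then $Q=0$, so $W=0$ by \eqref{Q}, and $\varphi_1=0$ since $\varphi_1\in D^1_0$. Thus $\pa_t(X_2-X_1)=Z=0$. The flows coincide, hence so do the velocities and, by \eqref{lag}, the densities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By Lemma \ref{comp}, every subsequence has a further subsequence converging to a solution with data $(\rho_0,m_0)$. By Theorem \ref{t1}, this solution is $(\rho,u)$.
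\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We use the coordinates of Lemma \ref{key}. Let $\theta=\mu/(48\nu)$, and take $s_1\le s_0/8$ so small that
\[
\Sigma=\{0<|y|<2s_1,\ \theta/2<y_3/|y|<\theta\}
\]
lies in $\Om$, with $d(y)\ge\theta|y|/4$ on $\Sigma$. Choose $0\not\equiv\psi\in C_c^\infty(\theta/2,\theta)$ and $\eta\in C_c^\infty(B_{2s_1})$, both with values in $[0,1]$, such that $\eta=1$ on $B_{s_1}$. Define
\[
\rho_0(y)=1-\delta\,\eta(y)\,\omega(|y|)\,\psi(y_3/|y|).
\]
We have $|1-\rho_0|\le\delta\omega(|y|)$ and $|\na\rho_0|\le C\delta\omega(|y|)/|y|$. Since $\omega(s)/s$ is nonincreasing, $\rho_0$ has modulus $C\delta\omega$. Fix $\delta\le1/2$ with $C\delta\le1$. The gradient bound also proves the assertion about $W^{1,3}$.

To prove (i), suppose that there is a solution, with $\rho\le\bar M$. Define $\sigma$ by $\sigma\circ X=1/J$. Then $\rho=\sigma\cdot(\rho_0\circ X^{-1})$ and $\sigma\le2\bar M$. Fix $\Lambda\ge1$, and for small $r>0$ put
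\[
A=\int_r^1\omega(s)\frac{ds}s,\qquad t_r=\frac\Lambda A .
\]
As $r\to0$ we have $A\to\infty$ and $t_r\to0$. Below $t\le t_r$, the constants $c,C,C_1$ are independent of $\Lambda$ and $r$, and $C_\Lambda$ is independent of $r$. The symbol $o(1)$ denotes quantities that tend to zero uniformly as $r\to0$ with $\Lambda$ fixed.

\emph{Step 1: bounded distortion above the scale $r$.} Lemma \ref{tr} gives $[\sigma]_r\le C\kappa^4$. It also gives $|\rho-\rho_0(b)\sigma|\le2\bar M\omega(2\kappa s)$ on $\Om_s(b)$, for $b\in\pa\Om$ and $s\ge r$. Since $\int_r^1\omega(2\kappa s)\,ds/s\le A+\log(2\kappa)$, we get $[\rho]_r\le C_1A+C\kappa^4$. Therefore
\[
\beta_r(t)\le C_1\Lambda+\int_0^{t_r}(1+a)\,d\tau+Ct_r\exp(4C_*\beta_r(t)).
\]
By continuity, $\beta_r(t_r)\le C_1\Lambda+1$ for small $r$. So Lemma \ref{tr}(i) holds on $[0,t_r]$ with a number $\kappa$ that depends on $\Lambda$ but not on $r$, and $[\sigma]_r\le C_\Lambda$. Put $r_1=8\kappa r/\theta$.

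\emph{Step 2: the leading part of the velocity.} Let $r_1\le s\le2s_1$, and let $\alpha(t,s)$ be the vector of Lemma \ref{key} for $p=P(\rho(t))$. The function $\na k$ has mean zero on upper hemispheres centered at $0$. So the integral of $P(\sigma)\na k$ over $\Om\cap\{s'<|x|<2s'\}$ is bounded by $C\osc(\sigma;0,2s')+Cs'$. Summing over dyadic shells gives
\[
\Big|\int_{\Om\setminus B_s}P(\sigma)\na k\,dx\Big|\le C(1+[\sigma]_r)\le C_\Lambda .
\]
The sets $\Om\setminus B_s$ and $X(t,\Om\setminus B_s)$ differ only within $\{s/(2\kappa)\le|x|\le2\kappa s\}$, where the integral of $|\na k|$ is at most $C_\Lambda$. Changing variables in the integral of $(P(\sigma)-P(\rho))\na k$, we obtain
\begin{equation}\label{al}
|\alpha(t,s)+c_0\sD^{-1}G(t,s)|\le C_\Lambda,\qquad G(t,s)=\int_{\Sigma\setminus B_s}\varpi\,(\na k\circ X)\,dy,
\end{equation}
where $\varpi=J\big(P(1/J)-P(\rho_0/J)\big)\ge0$.

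\emph{Step 3: the pressure deficit stays close to the wall.} We claim that, for small $r$,
\begin{equation}\label{stay}
|X(t,y)-y|\le|y|/4\qquad(y\in\Sigma\setminus B_{r_1},\ t\le t_r).
\end{equation}
Suppose that this holds up to some time. For these $y$ we then have $|X_3|\le\frac49|X|$. Since $\pa_3k=(|x|^2-3x_3^2)/|x|^5$ and $|\na k|\le2|x|^{-3}$, it follows that
\begin{equation}\label{sign}
\pa_3k(X)\ge\tfrac13|X|^{-3}\ge\tfrac16|\na k(X)| .
\end{equation}
Hence $\gamma(t,s):=c_0G_3(t,s)/\nu$ is nonnegative, and $|c_0\sD^{-1}G|\le6\nu\gamma/\mu$. Now fix $y\in\Sigma\setminus B_{r_1}$ and take $s=|y|$. Lemma \ref{key}, \eqref{al} and $|w(x)|\le Ca|x|$ give
\[
\pa_t|X_3|\le-\gamma|X_3|+C_\Lambda(1+a)s,\qquad|\pa_tX|\le\frac{6\nu}\mu\gamma|X_3|+C_\Lambda(1+a)s .
\]
The first inequality yields $\int_0^t\gamma|X_3|\,d\tau\le(\theta+o(1))s$. The second then yields $|X-y|\le(\frac18+o(1))s$. This improves \eqref{stay}, and the claim follows by continuity.

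\emph{Step 4: compression.} For $y\in\Sigma\setminus B_{r_1}$, Lemma \ref{tr}(i) gives $d(X)\ge d(y)/\kappa-r\ge\theta|y|/(8\kappa)$. So the second estimate of Lemma \ref{key} applies. Together with \eqref{al} and $|\dv w|\le Ca$, it shows that for almost every such $y$
\begin{equation}\label{J}
\log J(t,y)=-\int_0^t\gamma(\tau,|y|)\,d\tau+o(1).
\end{equation}
In particular $J\le2$ there. Thus $1/J$ and $\rho_0/J$ lie in $[1/4,2\bar M]$, on which $P'$ has a positive minimum, and so $\varpi\ge c(1-\rho_0)$. By \eqref{stay} and \eqref{sign}, for $r_1\le s\le2r_1$,
\[
\gamma(t,s)\ge c\int_{2r_1}^{s_1}\omega(s')\frac{ds'}{s'}\ge c(A-C_\Lambda).
\]
Insert this in \eqref{J} at $t=t_r$. Since $1/J\le2\bar M$, letting $r\to0$ gives $\log(2\bar M)\ge c\Lambda$. As $\Lambda$ is arbitrary, this is a contradiction, and (i) is proved.

Finally, suppose that (ii) fails. Along a subsequence we then have $\rho^n\le\bar M$ on $[0,\min\{T,T_n^*\})$ and $\|\rho_0^n\|_2\le\bar M$, for some $\bar M$ and $T$. Since the initial velocity vanishes, $N_n(t)=4t^{1/4}$. After decreasing $T$, Proposition \ref{pv} gives $T_n^*>T$ and \eqref{est}, uniformly in $n$. Lemma \ref{comp} now yields a solution with data $(\rho_0,0)$, which contradicts (i).
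\end{proof}

\end{document}
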